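\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,esint,hyperref}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\dg}{\bar{\nabla}}
\newcommand{\Wc}{W_{\rm cell}}
\newcommand{\Wl}{W_{\rm cont}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

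\begin{document}

\begin{center}
\begin{Large}
From atomistic systems with singular interactions\\ to nonlinear elasticity
\end{Large}
\\[0.5cm]
Claude. Autonomous unpublished manuscript
\\[0.7cm]
\end{center}

\begin{abstract}
We compute the continuum limit, in the sense of $\Gamma$-convergence, of atomistic energies that have no polynomial upper bound. The bonded part is a finite range multi-body potential whose growth is given by an arbitrary superlinear convex function, possibly infinite beyond a finite extension. In addition any two atoms, however distant in the reference lattice, may interact through a potential of Lennard-Jones type. Without this term the limit is given by the cell formula that Braun and Schmidt obtained under $p$-growth. With it, the limit is an integral over the deformed configuration. On injective deformations it is a hyperelastic energy whose density blows up like $|\det M|^{-s/d}$ under compression, where $s$ is the exponent of the repulsion. The dimension $d$ is arbitrary and need not be related to the growth of the bonded part. Two examples show that the upper bound on the bonded part cannot be dropped altogether.
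\end{abstract}

\section{Introduction}

The purpose of this paper is to derive nonlinear elasticity from atomistic models in which atoms repel each other with a singular force and bonds may be only finitely extensible. Both features are standard in molecular simulation, for instance in bead-spring models \cite{KG}. For the general problem of relating elasticity to atomistic models see \cite{Ball}.

If every atom is assumed to follow the macroscopic deformation, very general interactions can be treated, as Blanc, Le Bris and Lions showed in \cite{BLL}. Without this Cauchy-Born hypothesis one has to compute a $\Gamma$-limit. This was done by Alicandro and Cicalese \cite{AC} for pair potentials and by Braun and Schmidt \cite{BS}, whose work is our starting point, for finite range multi-body potentials. There are versions for multi-body interactions of infinite range \cite{BK}, for systems with surface terms \cite{BBC}, for random networks \cite{ACG} and for positive temperature \cite{CGR}. All these $\Gamma$-convergence results assume growth of order $p$ from above. The limiting density then satisfies $\Wl(M)\le C(1+|M|^p)$, so that a body can be compressed to a point at finite cost.

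More is known about the homogenization of integral functionals. Nonconvex integrands that are comparable to an unbounded convex function were treated by Anza Hafsa and Mandallena \cite{AM} and by Duerinckx and Gloria \cite{DG} under coercivity of order $p>d$. For convex integrands $p>d-1$ suffices \cite{RS}, and \cite{APS} covers Orlicz growth between two powers. These works allow more general comparison functions than we do. They do not cover blow-up under compression, and the homogenization of steric effects is singled out as a major open problem in the introduction of \cite{DG}.

Here we describe the steric effect as it is described in molecular models, by a repulsion between all pairs of atoms. The energy of a configuration $u\colon X\to\R^d$ of a finite set of atoms $X\subset\Z^d$ is
\begin{equation}\label{eq:E}
E(u,X)=\sum_{x\in X^\circ}\Wc(\dg u(x))+\sum_{x,x'\in X,\ x\ne x'}\phi(u(x)-u(x')).
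\end{equation}
The discrete gradient $\dg u(x)$ lists the relative positions of the atoms in the cell at $x$, and $X^\circ$ labels the cells contained in $X$. For a Lipschitz domain $\Omega$ we put $X_\e=\Z^d\cap\e^{-1}\Omega$ and $F_\e(y)=\e^dE(u,X_\e)$, where $y(\e x)=\e u(x)$.

The precise hypotheses are stated in Section \ref{sec:model}. Assumption \ref{ass:growth} says that $\Wc(F)$ is comparable to $g(\|F\|)$ for some norm and some superlinear convex $g$ with values in $[0,\infty]$. Assumption \ref{ass:radial} is a weak continuity requirement, which is void if $g$ is a power. Assumption \ref{ass:pair} says that $\phi(z)$ is of order $|z|^{-s}$ near $0$, with $s>d$, and decays like an integrable power.

With $Q=(-\frac12,\frac12)^d$ and $N\in\N$, the continuum density is
\begin{equation}\label{eq:Wcont}
\Wl(M)=\sup_{\delta>0}\liminf_{N\to\infty}\frac1{N^d}\inf\Big\{E(u,\Z^d\cap NQ)\colon \sum_{x\in\Z^d\cap NQ}|u(x)-Mx|<\delta N^{d+1}\Big\}.
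\end{equation}
We also consider the cell problem with affine boundary values,
\[
m_N(M)=\frac1{N^d}\inf\big\{E(u,\Z^d\cap NQ)\colon u(x)=Mx\text{ if }\dist(x,\partial(NQ))\le b\big\},
\]
where $b$ is three times the diameter of a cell. Our first result concerns finite range interactions.

\begin{thm}[$\Gamma$-convergence]\label{thm:bonded}
Let Assumptions \ref{ass:growth} and \ref{ass:radial} hold and let $\phi=0$. Then $F_\e$ $\Gamma$-converges in $L^1(\Omega;\R^d)$ to
\[
F(y)=\begin{cases}\int_\Omega \Wl(\nabla y)\,dx&\text{if }y\in W^{1,1}(\Omega;\R^d),\\ \infty&\text{otherwise.}\end{cases}
\]
If $g$ is finite in a neighborhood of $\|M\|$, then $\Wl(M)=\lim_{N\to\infty}m_N(M)$.
\end{thm}

For $g(\tau)=\tau^p$, and with the topologies of Theorem \ref{thm:compact} below, this is the main theorem of \cite{BS}. It now also covers growth like $\tau\log\tau$, exponential growth and finitely extensible bonds.

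If $\phi\ne0$, different parts of the body interact when they are mapped to the same place. For invertible matrices $\bM=(M_1,\dots,M_k)$ let $X^N$ be the disjoint union of the sets $X_j^N=\Z^d\cap M_j^{-1}(NQ)$, each in its own copy of $\Z^d$. We call these sets sheets. In \eqref{eq:E} every cell lies in one sheet, while $\phi$ acts between all atoms. Define
\begin{equation}\label{eq:Wsheets}
\cW(\bM)=\sup_{\delta>0}\liminf_{N\to\infty}\frac1{N^d}\inf\Big\{E(u,X^N)\colon \sum_{j=1}^k\sum_{x\in X_j^N}|u_j(x)-M_jx|<\delta N^{d+1}\Big\}.
\end{equation}
This is an energy per unit deformed volume. It extends to countable families by a limit, see Section \ref{sec:limit}. We write $\bM_y(z)=(\nabla y(x))_{x\in y^{-1}(z)}$.

\begin{thm}[$\Gamma$-convergence with pair interactions]\label{thm:main}
Let Assumptions \ref{ass:growth}, \ref{ass:radial} and \ref{ass:pair} hold. Then $F_\e$ $\Gamma$-converges in $L^1(\Omega;\R^d)$ to
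\[
F(y)=\begin{cases}\int_{\R^d}\cW(\bM_y(z))\,dz&\text{if }y\in W^{1,1}(\Omega;\R^d)\text{ and }\det\nabla y\ne0\text{ a.e.},\\ \infty&\text{otherwise.}\end{cases}
\]
\end{thm}

\begin{cor}[Blow-up under compression]\label{cor:blowup}
In the situation of Theorem \ref{thm:main}, if $y\in W^{1,1}(\Omega;\R^d)$ is injective outside a null set, then $F(y)=\int_\Omega\Wl(\nabla y)\,dx$. For all $M\in\R^{d\times d}$ and $\gamma>0$,
\[
c\big(g(\|M\|)+|\det M|^{-s/d}\big)-C\le \Wl(M)\le C\big(1+g((1+\gamma)\|M\|)\big)+C_\gamma|\det M|^{-s/d}.
\]
\end{cor}

For example, harmonic bonds and the Lennard-Jones potential in three dimensions give a density that is comparable to $|M|^2+|\det M|^{-4}$, up to additive constants. The density in Corollary \ref{cor:blowup} is infinite on $\{\det M=0\}$ and takes finite values on both sides of this set. So it is not rank-one convex, and the interaction between sheets is needed for $F$ to be lower semicontinuous.

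\begin{thm}[Compactness and topologies]\label{thm:compact}
In both theorems, sequences of bounded energy are precompact in $L^1_{\rm loc}(\Omega;\R^d)$ up to translations, and the liminf inequality holds for convergence in $L^1_{\rm loc}$. If $g(\tau)\ge c\tau^p-C$ with $1\le p<\infty$ and $F(y)<\infty$, then recovery sequences can be chosen to converge in $L^p(\Omega;\R^d)$.
\end{thm}

As usual, it follows that almost minimizers converge to minimizers, up to translations and subsequences.

The statement one would like best is that no upper bound on $\Wc$ is needed at all. This is false, however strong the finite lower bound is. It is also false for the natural orientation constraint.

\begin{prop}\label{prop:counter}
Let $d\ge2$ and $\phi=0$.
\begin{enumerate}[(i)]
\item For every finite $g$ as in Assumption \ref{ass:growth} there is a finite, continuous and frame indifferent $\Wc\ge g(\|\cdot\|)$ of finite range, where $\|\cdot\|$ is the maximum norm, such that
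\[
\Gamma\text{-}\limsup_{\e\to0}F_\e(0)<|\Omega|\liminf_{N\to\infty}m_N(0).
\]
\item Let $p>d$. On the unit cell put $\Wc(F)=\|F\|^p$ if the piecewise affine interpolation of $F$ on the Kuhn triangulation has positive determinant on every simplex, and $\Wc(F)=\infty$ otherwise. Then no $\Gamma$-limit of a sequence $F_{\e_n}$, $\e_n\to0$, has the form $\int_\Omega f(\nabla y)\,dx$ on smooth maps.
\end{enumerate}
\end{prop}

Some questions remain open. In our limit, interpenetration and reversal of orientation have finite cost. We do not treat hard cores or cell energies that blow up as an oriented volume tends to zero, and so we do not settle the continuum problem in the form stated in \cite{DG}. Boundary value problems and multi-lattices, which are included in \cite{BS}, are not considered either.

The proofs in \cite{AC,BS,BK} join two configurations by a convex combination. This gives no control on the density of the atoms. We prove instead that the energy of a vanishing fraction of the atoms can be ignored, because these atoms can be rearranged at negligible cost (Proposition \ref{prop:repair}). The main point is a truncation that controls both the gradient in the reference configuration and the density in the deformed one.

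Several ingredients are borrowed. Removing concentrations by Lipschitz truncation goes back to \cite{AF,FMP}, and keeping the sharp Lipschitz constant by mollifying with a variable radius to M\"uller \cite{Mu}. Rescaling by a factor $t<1$ under a radial continuity condition is taken from \cite{AM,DG}. Our general position argument is in the spirit of Thurston's jiggling \cite{Th}. We combine it with a standard packing estimate of Carleson type and a lemma of Cartan type. The exponent $1+s/d$ is familiar from hypersingular Riesz energies \cite{HS}. As in the examples of Ball and Murat \cite{BM}, the mechanism behind Proposition \ref{prop:counter} is a null Lagrangian.

Section \ref{sec:model} describes the model and the limiting functional and collects elementary estimates. The repair result is proved in Section \ref{sec:repair}, and the results stated above are deduced in Section \ref{sec:proofs}.

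\section{The model and preliminary estimates}\label{sec:model}

\subsection{The atomistic model}

Let $d\ge1$ and let $\Omega\subset\R^d$ be bounded, open and connected with Lipschitz boundary. We work on $\Z^d$, to which every Bravais lattice is reduced by a linear change of reference coordinates. Balls are closed, and $\cM$ denotes the uncentered Hardy-Littlewood maximal operator.

Fix a finite set $S$ with $\{0,1\}^d\subset S\subset\Z^d$. The cell at $x$ is $x+S$, and $X^\circ=\{x\colon x+S\subset X\}$. The discrete gradient
\[
\dg u(x)=(u(x+\xi)-u(x))_{\xi\in S}
\]
takes values in $V=\{F\in(\R^d)^S\colon F_0=0\}$. Let $\|\cdot\|$ be any norm on $V$, and put $\|M\|=\|(M\xi)_{\xi\in S}\|$ for matrices $M$. The rescaling of $u\colon\Z^d\to\R^d$ is the function $y(x)=\e u(\lfloor x/\e\rfloor)$ on $\Omega$. For such $y$ we set $F_\e(y)=\e^dE(u,X_\e)$, and $F_\e=\infty$ on all other functions.

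\begin{ass}\label{ass:growth}
There is a convex, lower semicontinuous $g\colon[0,\infty)\to[0,\infty]$, finite near $0$, with $g(0)=0$ and $g(\tau)/\tau\to\infty$ as $\tau\to\infty$, such that $\Wc\colon V\to[0,\infty]$ satisfies
\[
c\,g(\|F\|)-C\le\Wc(F)\le C(g(\|F\|)+1).
\]
\end{ass}

\begin{ass}\label{ass:radial}
Either $g(2\tau)\le C(1+g(\tau))$ for all $\tau$, or for every $L>0$
\[
\limsup_{t\uparrow1}\ \sup\{\Wc(tF)-\Wc(F)\colon g(\|F\|)\le L\}\le0.
\]
\end{ass}

\begin{ass}\label{ass:pair}
The function $\phi$ is even and continuous on $\R^d\setminus\{0\}$, $\phi(0)=\infty$, and for some $s>\sigma>d$
\[
c|z|^{-s}-C|z|^{-\sigma}\le\phi(z)\le C(|z|^{-s}+|z|^{-\sigma}),\qquad z\neq0.
\]
\end{ass}

Except in Section \ref{sec:counter}, Assumptions \ref{ass:growth} and \ref{ass:radial} are in force, and $\phi$ either vanishes or satisfies Assumption \ref{ass:pair}. We put
\[
q=1+s/d,\qquad\alpha=1-\sigma/s,
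\]
with any $s>\sigma>d$ if $\phi=0$.

\begin{rem}
(a) The second alternative of Assumption \ref{ass:radial} holds if $\Wc$ is continuous on $\{\Wc<\infty\}$. It persists if a bounded function of the bond angles is added.

(b) Let $S=\{0,1\}^d$ and let $\Wc$ be the sum of $-\log(1-|F_\xi-F_{\xi'}|^2)$ over the edges of the unit cube, with value $\infty$ if an edge has length at least $1$. This is the finitely extensible bond of \cite{KG}. It is admissible with $\|F\|$ the largest edge length and $g(\tau)=-\log(1-\tau^2)$. For $d\le5$ the Lennard-Jones potential and its repulsive truncation satisfy Assumption \ref{ass:pair} with $s=12$ and $\sigma=6$.

(c) In \cite{BS} some cells next to $\partial\Omega$ are omitted and $\Omega$ may be disconnected. For $\phi=0$ neither matters: $\Wc\ge0$, our lower bound uses interior cells only, and the energy splits over the components.
\end{rem}

\subsection{Elementary estimates}

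If $\phi\neq0$, we measure how crowded an atom $x$ of a configuration $u\colon X\to\R^d$ is by
\[
n_u(x)=\sup_{T>0}T^{-d}\,\#\{x'\in X\setminus\{x\}\colon|u(x')-u(x)|\le T\}.
\]
If $\phi=0$ we put $n_u=0$. In the next lemma $X$ may consist of several sheets.

\begin{lem}\label{lem:pair}
Put $E_+(u,X)=E(u,X)+C_0\#X$ with a sufficiently large constant $C_0$. If $E(u,X)<\infty$, then the following hold.
\begin{enumerate}[(i)]
\item $\sum_{x'\ne x}|\phi(u(x)-u(x'))|\le C(1+n_u(x)^{s/d})$ for every $x\in X$.
\item $\#X+\sum_{X^\circ}g(\|\dg u\|)+\sum_Xn_u^{s/d}\le CE_+(u,X)$.
\item For $Z\subset X$, the negative parts of the pair terms that involve an atom of $Z$ add up to at most $C(\#Z)^\alpha E_+(u,X)^{1-\alpha}$. In particular
\[
E(u,X\setminus Z)\le E(u,X)+C(\#Z)^\alpha E_+(u,X)^{1-\alpha}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\phi\ne0$ and $\#X\ge2$. The $j$th nearest neighbor of $u(x)$ has distance at least $(j/n_u(x))^{1/d}$. Hence
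\begin{equation}\label{eq:powers}
\sum_{x'\ne x}|u(x)-u(x')|^{-a}\le C_a\,n_u(x)^{a/d}\qquad\text{for }a>d,
\end{equation}
which gives (i).

Let $\ell_x$ be the distance from $u(x)$ to its nearest neighbor. The balls $B_x=B(u(x),\ell_x/2)$ have disjoint interiors. Put $\rho=\sum_x|B_x|^{-1}\one_{B_x}$. If $x'\ne x$ and $|u(x')-u(x)|\le T$, then $B_x$ and $B_{x'}$ lie in $B(u(x),2T)$. Thus $n_u(x)\le C\inf_{B_x}\cM\rho$, and the maximal theorem gives
\[
\sum_xn_u(x)^{s/d}\le C\int\rho\,(\cM\rho)^{q-1}\le C\int\rho^q=C\sum_x\ell_x^{-s}.
\]
By \eqref{eq:powers} the pair energy is therefore at least $c\sum n_u^{s/d}-C\sum n_u^{\sigma/d}$. Since $\sigma<s$, (ii) follows. The sum in (iii) is at most $C\sum_Zn_u^{\sigma/d}$, and we conclude by H\"older's inequality, (ii) and $\Wc\ge0$.
\end{proof}

\begin{lem}\label{lem:apriori}
Let $y_\e\to y$ in $L^1_{\rm loc}(\Omega;\R^d)$ and $F_\e(y_\e)\to e<\infty$ along a sequence $\e\to0$. Then $y\in W^{1,1}(\Omega;\R^d)$ and $\int_\Omega g(\|\nabla y\|)\le C(e+C_0|\Omega|)$. If $\phi\ne0$, then $\det\nabla y\ne0$ a.e., and the image under $y$ of Lebesgue measure on $\Omega$ has a density $\rho_y$ with $\int\rho_y^q\le C(e+C_0|\Omega|)$.
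\end{lem}

\begin{proof}
By Lemma \ref{lem:pair}(ii) the piecewise constant discrete gradients are equi-integrable. So they converge weakly in $L^1_{\rm loc}$ to $(\nabla y\,\xi)_{\xi\in S}$, and the first claim follows from the convexity and lower semicontinuity of $g$.

Define $\rho$ as in the previous proof, but with radii $\min\{\ell_x,1\}/2$. As $\ell_x^{-d}\le n_u(x)$, we have $\int\rho^q\le CE_+$. The functions $\rho(\cdot/\e)$ converge weakly as measures to the image measure, which gives the bound on $\rho_y$. If $\det\nabla y$ vanished on a set of positive measure, then by the area formula a set of positive measure would be mapped to a null set. This is impossible.
\end{proof}

\subsection{The limiting functional}\label{sec:limit}

The functions $\Wl$ and $\cW$ are Borel. Indeed, for fixed $\delta$ and $N$ the constraint is open, so the infimum is upper semicontinuous on each of the countably many Borel sets of matrices on which $X^N$ is constant.

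Let $\phi\ne0$ and put $\rho(\bM)=\sum_j|\det M_j|^{-1}$. Lemma \ref{lem:pair} shows that $\cW+C_0\rho\ge0$ and that, for every subfamily $\bM'$ of a finite family $\bM$ with $\cW(\bM)<\infty$,
\begin{equation}\label{eq:sub}
\cW(\bM')\le\cW(\bM)+C\big(\rho(\bM)-\rho(\bM')\big)^\alpha\big(\cW(\bM)+C_0\rho(\bM)\big)^{1-\alpha}.
\end{equation}
We set $\cW(\emptyset)=0$. For an infinite family with $\rho(\bM)<\infty$ we define $\cW(\bM)=\lim_k\cW(M_1,\dots,M_k)$. If the lower limit is finite for one enumeration, then \eqref{eq:sub} holds for all finite $\bM'$ with this lower limit in place of $\cW(\bM)$. It therefore bounds the upper limit along every enumeration. So the limit exists in $(-\infty,\infty]$, is independent of the enumeration, and \eqref{eq:sub} persists.

Let $y\in W^{1,1}(\Omega;\R^d)$ with $\det\nabla y\ne0$ a.e. A Sobolev map agrees, together with its gradient, with a $C^1$ map outside a set of arbitrarily small measure \cite[Ch.~6]{EG}. Hence almost all of $\Omega$ is covered by disjoint compact sets $K_1,K_2,\ldots\subset\Omega$ such that $y=y_j$ and $\nabla y=\nabla y_j$ on $K_j$, where $y_j$ is a $C^1$ diffeomorphism of a neighborhood of $K_j$. In $\bM_y(z)$ we count only the preimages in $\bigcup_jK_j$. Another choice of the $K_j$ changes $\bM_y$ only on a null set. By a change of variables $\rho(\bM_y)=\rho_y\in L^1$, so the integral in Theorem \ref{thm:main} is well defined.

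For $K=K_1\cup\dots\cup K_n$ let $\bM_K(z)$ be the finite subfamily given by the preimages in $K$. Then
\begin{equation}\label{eq:exhaust}
\int_{\R^d}\cW(\bM_K(z))\,dz\to F(y)\qquad\text{as }n\to\infty.
\end{equation}
Here the lower bound is Fatou's lemma, and the upper bound follows from \eqref{eq:sub} and H\"older's inequality.

\section{A general repair result}\label{sec:repair}

\subsection{Statement of the repair result}

For $u\colon X_\e\to\R^d$ and $Y\subset X_\e$ we define the defect
\[
D_\e(u,Y)=\e^d\,\#(X_\e\setminus Y)+\e^d\sum_{x\in X_\e^\circ\setminus Y^\circ}\|\dg u(x)\|.
\]
A small defect does not prevent the atoms outside $Y$ from having infinite energy.

\begin{prop}[Repair]\label{prop:repair}
Suppose that, along a sequence $\e\to0$,
\[
D_\e(u_\e,Y_\e)\to0\qquad\text{and}\qquad\limsup\e^dE(u_\e,Y_\e)\le e<\infty.
\]
Let $\eta>0$. Then there are $t\in(1-\eta,1]$, a number $\lambda_*$ near which $g$ is finite and, along a subsequence, maps $v_\e\colon\Z^d\to\R^d$ such that
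\begin{enumerate}[(i)]
\item $\e^dE(v_\e,X_\e)\le e+\eta$,
\item $v_\e=tu_\e$ at all but at most $\eta\e^{-d}$ points of $X_\e$,
\item $\|\dg v_\e(x)\|\le\lambda_*$ whenever $\dist(x,\e^{-1}\Omega)\le\sqrt d$.
\end{enumerate}
\end{prop}

We keep a set $G$ of good atoms and move the others three times: to bound the gradient, to bound the density, and to separate individual atoms. The first two steps take place in the following setting.

Write $X=X_\e$ and $\Omega_\e=\e^{-1}\Omega$. We are given $u\colon X\to\R^d$, $Y\subset X$, numbers $\beta,\delta>0$, $\Lambda\ge1$ and $\lambda\ge\lambda_0:=\max\{\tau\colon g(\tau)\le1\}$, and a function $k\colon\Z^d\to[0,\infty)$ with
\begin{equation}\label{eq:k}
k\ge(\|\dg u\|/\lambda-1)_++\one_{X\setminus Y}\qquad\text{on }X^\circ.
\end{equation}
The set $G\subset Y$ is nonempty, and every $a\in G$ satisfies
\begin{equation}\label{eq:G}
\dist(a,\partial\Omega_\e)\ge\delta/\e,\qquad\sum_{B(a,\ell)}k\le\beta^{d+1}\ell^d\ \text{ for all }\ell\ge1,\qquad n_{u|_Y}(a)\le\Lambda.
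\end{equation}
We take $\beta$ small in terms of $\Omega$ and the model, and $\e$ small in terms of $\beta$ and $\delta$. Constants $c,C$ depend only on $\Omega$ and the model, and $c_\beta,C_\beta$ also on $\beta$. None depends on $\lambda$, $\Lambda$, $\delta$ or $\e$.

\subsection{Interpolation and truncation}

Fix $\nu\in C_c^\infty(\R^d;\R^d)$ and $r_0>0$ such that
\begin{equation}\label{eq:cone}
B(x+r\nu(x),3r)\subset\Omega\qquad\text{if }0<r<r_0\text{ and }\dist(x,\Omega)\le r.
\end{equation}
Since $\partial\Omega$ is Lipschitz, a large multiple of a smooth inward transversal field has this property.

Let $\Delta=\dist(\cdot,G)$. A multiple of the regularized distance \cite[Ch.~VI, \S2]{St} is a function $r$, smooth outside $G$, with
\[
c\beta\Delta\le r\le\beta\Delta,\qquad|\nabla r|\le C\beta,\qquad|\nabla^2r|\le C\beta/\Delta.
\]
Put $x^*=x+r(x)\nu(\e x)$. As $\e\Delta\le C$ on the support of $\nu(\e\,\cdot)$, the first two derivatives of $x^*-x$ obey the same bounds as those of $r$.

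Extend $u$ by zero and let $\tilde u=\sum_ju(j)\chi(\cdot-j)$ be its multilinear interpolation, where $\chi(x)=\prod_i(1-|x_i|)_+$. With a standard mollifier $\omega$ supported in $B(0,1)$ define
\[
\Phi(x',\tau)=\int\tilde u(x'+\tau z)\,\omega(z)\,dz,\qquad w(x)=\Phi(x^*,r(x)).
\]
Then $w$ is continuous, smooth outside $G$, and equal to $u$ on $G$. Let
\[
U=\{x\colon\dist(x,\Omega_\e)\le r(x)\}.
\]
This set contains the $\sqrt d$-neighborhood of $\Omega_\e$, because $r\ge c\beta\delta/\e$ outside $\Omega_\e$.

\begin{lem}\label{lem:trunc}
On $U$ we have $\|\dg w\|\le(1+C\beta)\lambda$. On $U\setminus G$ we have $|\nabla w|+r|\nabla^2w|\le C\lambda$.
\end{lem}

\begin{proof}
Fix $x\in U$ and write $r=r(x)$, $\ell_0=\diam S+\sqrt d+1$ and $B=B(x^*,r+\ell_0)$. All lattice points of $B$ lie in $X^\circ$. If $r\ge\ell_0$ this follows from \eqref{eq:cone}, since $\e r\le C\beta<r_0$. Otherwise $\Delta(x)\le C/\beta$, and it follows from the first condition in \eqref{eq:G}. Moreover $B\subset B(a,2\Delta(x)+\ell_0)$ for some $a\in G$, so that
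\begin{equation}\label{eq:ksmall}
\sum_Bk\le C\beta(1+r)^d.
\end{equation}
Consequently, for weights $0\le p_j\le C(1+r)^{-d}$ on $B\cap\Z^d$ with sum $1$,
\begin{equation}\label{eq:average}
\sum_jp_j\|\dg u(j)\|\le\lambda\sum_jp_j(1+k(j))\le(1+C\beta)\lambda.
\end{equation}
On $j+[0,1]^d$ we have $|\nabla\tilde u|\le C\|\dg u(j)\|$. So if $\tau>0$ and $|x'-x^*|+|\tau-r|\le\diam S+1$, then
\begin{equation}\label{eq:Phi}
|\nabla\Phi(x',\tau)|+\tau|\nabla^2\Phi(x',\tau)|\le C\fint_{B(x',\tau)}|\nabla\tilde u|\le C\lambda.
\end{equation}
The chain rule gives the second claim.

For $\xi\in S$ the points $((x+\xi)^*,r(x+\xi))$ and $(x^*+\xi,r)$ have distance at most $C\beta$. By \eqref{eq:Phi} and continuity, $|w(x+\xi)-\Phi(x^*+\xi,r)|\le C\beta\lambda$. Finally
\[
\big(\Phi(x^*+\xi,r)-\Phi(x^*,r)\big)_{\xi\in S}=\sum_jp_j\dg u(j),\qquad p_j=\int\chi(x^*+rz-j)\,\omega(z)\,dz,
\]
and \eqref{eq:average} gives the first claim.
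\end{proof}

Any two points of $\Omega$ are joined in $\Omega$ by a curve whose length is comparable to their distance. Hence $w$ is $C\lambda$-Lipschitz on $\Omega_\e$.

\subsection{Spreading and separating the atoms}

The map $w$ may send many atoms to the same place. A perturbation with small gradient corrects this.

\begin{lem}\label{lem:spread}
Let $\phi\ne0$ and $m=\#(X\setminus G)$. There is $h\colon\R^d\to\R^d$ with $h=0$ on $G$ and $\Lip h\le\beta\lambda$ such that
\[
\rho=\lambda^{-d}\sum_{x\in X\setminus G}\one_{B(w(x)+h(x),\lambda)}\qquad\text{satisfies}\qquad\int\rho^q\le C_\beta\Lambda^{q-1}m.
\]
\end{lem}

\begin{proof}
\emph{Step 1: a piecewise bi-Lipschitz map.} Let $\kappa>0$ be small. It will depend only on $\beta$. The maximal half-open dyadic cubes $R$ whose side length satisfies $\ell_R\le\kappa\dist(R,G)$ partition $\R^d\setminus G$. On the concentric double $2R$ we have $\ell_R/2\le\kappa\Delta\le3\ell_R$. From now on $R$ ranges over the finitely many such cubes that meet $X$. Choose $x_R\in R\cap X$. We have $\ell_R\ge\kappa/3$, and $R\subset U$ if $\kappa\le c\beta$.

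Each double meets a bounded number of others. So we can color the cubes with $J=J(d)$ colors in such a way that doubles of the same color are disjoint. Fix a continuous piecewise affine $\Theta\colon\R^d\to\R^d$ that is the identity on $\overline Q$ and vanishes outside $2Q$. With $c_R$ the center of $R$, we set
\[
h(x)=\lambda\sum_R\tau_R\,\ell_R\,\Theta\Big(\frac{x-c_R}{\ell_R}\Big).
\]
Each $R$ is a union of at most $J'=J'(d)$ convex pieces on which all summands are affine. For cubes of color $i$ we choose $\tau_R\in[0,\gamma_i]$ by induction on $i$, where $\beta/(J\Lip\Theta)=\gamma_1\ge\gamma_2\ge\dots$. In particular $\Lip h\le\beta\lambda$.

Let $R$ have color $i$, and let $h'$ be the part of $h$ belonging to the earlier colors. On the pieces of $R$, the matrix $A=\lambda^{-1}(\nabla w(x_R)+\nabla h')$ takes at most $J'$ values, all of norm at most $C$. They have at most $dJ'$ eigenvalues in total. So there is $\tau_R\in[0,\gamma_i]$ such that $-\tau_R$ has distance at least $\gamma_i/(4dJ')$ from each of them. Then $|\det(A+\tau_R\Id)|\ge c\gamma_i^d$, and the least singular value of $A+\tau_R\Id$ is at least $b_i:=c'\gamma_i^d$. Put $\gamma_{i+1}=\min\{\gamma_i,b_i/(4J\Lip\Theta)\}$.

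The numbers $b_i$ do not depend on $\kappa$. By Lemma \ref{lem:trunc}, the oscillation of $\lambda^{-1}\nabla w$ on $R$ is at most $C\kappa/\beta$. We fix $\kappa$ so that this is at most $b_J/4$. On each piece of a cube of color $i$, the gradient $\lambda^{-1}\nabla(w+h)$ then differs from $A+\tau_R\Id$ by at most $b_i/2$ in operator norm. Hence, for $x,x'$ in the same piece,
\begin{equation}\label{eq:bilip}
|(w+h)(x)-(w+h)(x')|\ge\tfrac12b_J\lambda|x-x'|.
\end{equation}

Let $a_R\in G$ be a point nearest to $x_R$, and put $B_R=B(u(a_R),C_\beta\lambda\ell_R)$. If the constant is large, $B_R$ contains $B(w(x)+h(x),\lambda)$ for all $x\in R\cap X$, because $w+h$ is $C\lambda$-Lipschitz on $\Omega_\e$. By \eqref{eq:bilip} these balls have overlap at most $C_\beta$. Therefore
\begin{equation}\label{eq:rhoballs}
\rho\le C_\beta\lambda^{-d}\sum_R\one_{B_R}.
\end{equation}

\emph{Step 2: a packing condition.} We assign to each $R$ a set $Y_R\subset Y$ with
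\[
\#Y_R\ge c_\beta\ell_R^d\qquad\text{and}\qquad u(Y_R)\subset B_R,
\]
enlarging the constant in the definition of $B_R$ if necessary. Let $r=r(x_R)$. If $r\le4\sqrt d$ we take $Y_R=\{a_R\}$. Otherwise consider the lattice points of $B(x_R^*,r/2)$. By \eqref{eq:Phi} and Poincar\'e's inequality, the mean of $|\tilde u-w(x_R)|$ over $B(x_R^*,r)$ is at most $C\lambda r$. Since $\tilde u$ is multilinear on unit cubes, the same holds for the mean of $|u-w(x_R)|$ over these lattice points. By \eqref{eq:k} and \eqref{eq:ksmall}, at most a fraction $C\beta$ of them lie outside $Y$. So at least half of them lie in $Y$ and satisfy $|u-w(x_R)|\le C\lambda r$. These points form $Y_R$.

Every point of $Y_R$ has distance at most $C_\beta\ell_R$ from $R$ and satisfies $c_\beta\ell_R\le\max\{1,\Delta\}\le C_\beta\ell_R$. Hence an atom belongs to at most $C_\beta$ of the sets $Y_R$. If $B$ is a ball of radius at least $\lambda_0$ centered at a point of $u(G)$, the last condition in \eqref{eq:G} gives
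\begin{equation}\label{eq:packing}
\sum_{R\colon B_R\subset B}\ell_R^d\le C_\beta\,\#\{x\in Y\colon u(x)\in B\}\le C_\beta\Lambda|B|.
\end{equation}
Also $\sum_R\ell_R^d\le C_\beta m$. Indeed, cubes of the first kind have bounded size and contain a point of $X\setminus G$, and for the others $Y_R\subset X\setminus G$.

\emph{Step 3: duality.} Let $f\ge0$ with $\|f\|_{L^{q'}}=1$, and let $f_R$ be its mean over $B_R$. Given $\tau>0$, choose disjoint balls among the $B_R$ with $f_R>\tau$ such that every ball of this family lies in the triple of a chosen one. By Jensen's inequality the chosen balls have total volume at most $\tau^{-q'}$. By \eqref{eq:packing},
\[
\sum_{R\colon f_R>\tau}\ell_R^d\le C_\beta\min\{m,\Lambda\tau^{-q'}\}.
\]
Integrating in $\tau$ and using \eqref{eq:rhoballs}, we obtain
\[
\int\rho f\le C_\beta\sum_R\ell_R^df_R\le C_\beta m^{1/q}\Lambda^{1/q'}.\qedhere
\]
\end{proof}

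The next lemma converts a bound on the density into a bound on the pair energy. It is independent of the setting above.

\begin{lem}\label{lem:insert}
Let $G$ and $Z$ be disjoint finite sets, $w\colon G\cup Z\to\R^d$, $\ell>0$ and $\Lambda\ge0$. Suppose that every ball of radius $T\ge\ell$ contains $w(a)$ for at most $\Lambda T^d$ atoms $a\in G$. Put $\rho=\ell^{-d}\sum_{x\in Z}\one_{B(w(x),\ell)}$. Then there is $v$ with $v=w$ on $G$ and $|v-w|\le\ell$ on $Z$ such that
\[
\sum_{x\in Z}\sum_{x'\ne x}|\phi(v(x)-v(x'))|\le C(1+\Lambda^{s/d})\#Z+C\int\rho^q,
\]
where $C$ depends only on $d$ and $\phi$.
\end{lem}

\begin{proof}
We place the atoms of $Z$ one after another. When it is the turn of $x$, let $\mu$ count the atoms of $G$ and those already placed, and put
\[
n(x)=\Lambda+\inf_{B(w(x),\ell)}\cM\rho>0.
\]
Then $\mu(B(w(x),2T))\le Cn(x)T^d$ for $T\ge\ell$. By the Vitali covering lemma, the set of $z\in B(w(x),\ell)$ with $\mu(B(z,T))>An(x)T^d$ for some $T\le\ell$ has measure at most
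\[
\frac{C\mu(B(w(x),2\ell))}{An(x)}\le\frac{C\ell^d}A.
\]
For a large constant $A$ we can choose $v(x)\in B(w(x),\ell)$ outside this set. Then $\mu(B(v(x),T))\le Cn(x)T^d$ for all $T>0$. As in \eqref{eq:powers} it follows that $\int|\phi(v(x)-z)|\,d\mu(z)\le C(1+n(x)^{s/d})$. Each pair is counted when its later atom is placed. We sum over $x$ and use
\[
\sum_{x\in Z}\Big(\inf_{B(w(x),\ell)}\cM\rho\Big)^{q-1}\le C\int\rho\,(\cM\rho)^{q-1}\le C\int\rho^q.\qedhere
\]
\end{proof}

\subsection{Proof of the repair result}

\begin{proof}[Proof of Proposition \ref{prop:repair}]
We omit the index $\e$. On $Y^\circ$ let
\[
H=1+g(\|\dg u\|)+n_{u|_Y}^{s/d}.
\]
By Lemma \ref{lem:pair}, $\e^d\sum_{Y^\circ}H$ is bounded. Along a subsequence the measures $\e^d\sum_{x\in Y^\circ}\delta_{(\|\dg u(x)\|,H(x))}$ converge narrowly to a finite measure $\mu$ on $[0,\infty)^2$. Writing $(f,H)$ for the coordinates, we have $\int H\,d\mu<\infty$, and $g(f)\le H$ holds $\mu$-a.e. We choose $t$, then $\beta$, then a level $L$.

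\emph{Step 1: the choice of $t$.} If $g$ is doubling, let $t=1$. Otherwise, for $t\in[\frac12,1)$ and $a\in Y^\circ$, let
\[
\zeta_t(a)=\big(\Wc(t\dg u(a))-\Wc(\dg u(a))\big)_++\sum_{x\in Y\setminus\{a\}}\big|\phi(tu(a)-tu(x))-\phi(u(a)-u(x))\big|.
\]
By Assumption \ref{ass:growth} and \eqref{eq:powers}, $\zeta_t\le CH$. With this constant, choose $L_0$ such that $C\int_{\{H\ge L_0\}}H\,d\mu<\eta/4$. If $H(a)\le L_0$, the sum in $\zeta_t(a)$ is at most
\[
\sum_{j\ge1}\sup\big\{|\phi(tz)-\phi(z)|\colon|z|^d\ge jL_0^{-d/s}\big\},
\]
which tends to $0$ as $t\uparrow1$ by dominated convergence. By Assumption \ref{ass:radial} we can therefore fix $t\in(1-\eta,1)$ such that $\zeta_t\le\eta/(4|\Omega|)$ on $\{H\le L_0\}$. In both cases, for every fixed $L$ and all sets $G\subset\{a\in Y^\circ\colon H(a)\le L\}$,
\begin{equation}\label{eq:scale}
\limsup_{\e\to0}\e^d\big(E(tu,G)-E(u,G)\big)\le\eta/2.
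\end{equation}
Here we used that $H\one_{\{L_0\le H\le L\}}$ is bounded and upper semicontinuous.

\emph{Step 2: the good set.} For $L\ge1$ put
\[
\lambda=\max\{\tau\colon g(\tau)\le L\},\qquad\Lambda=L^{d/s},\qquad\delta=L^{-2}.
\]
On $X^\circ$ let $k$ be the sum of $(\|\dg u\|/\lambda-1)_+$ and the indicator function of $X^\circ\setminus\{a\in Y^\circ\colon H(a)\le L\}$. Elsewhere let $k=0$.

For $f>\lambda$, convexity gives $g(f)\ge Lf/\lambda$. Hence $L(f/\lambda-1)_+\le H\one_{\{H\ge L\}}$ holds $\mu$-a.e. The gradients on $Y^\circ$ are equi-integrable, and the contribution of $X^\circ\setminus Y^\circ$ to $\e^d\sum k$ vanishes with the defect. Thus
\[
\limsup_{\e\to0}L\e^d\sum k\le2\int_{\{H\ge L\}}H\,d\mu.
\]
Let $G$ be the set of all $a\in X$ that satisfy the first two conditions in \eqref{eq:G}. Such a point has $k(a)<1$, so $a\in Y^\circ$ and $H(a)\le L$, and the third condition holds too. By the weak type maximal inequality on $\Z^d$, the number $m=\#(X\setminus G)$ satisfies
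\begin{equation}\label{eq:m}
\limsup_{\e\to0}L\e^dm\le C_\beta\int_{\{H\ge L\}}H\,d\mu+\frac CL.
\end{equation}
For fixed $\beta$ the right hand side tends to $0$ as $L\to\infty$. In particular $G\ne\emptyset$ for large $L$ and small $\e$.

\emph{Step 3: the new configuration.} If $\phi=0$ let $v=tw$. Otherwise apply Lemma \ref{lem:insert} to $t(w+h)$ with $Z=X\setminus G$ and $\ell=\beta\lambda$, and put $v=t(w+h)$ outside $X$. The hypothesis of that lemma holds with $C_\beta\Lambda$ in place of $\Lambda$, by \eqref{eq:G} and $\lambda\ge\lambda_0$. Its density is at most $C_\beta\rho(\cdot/t)$, with $\rho$ from Lemma \ref{lem:spread}. Since $\Lambda^{q-1}=L$, the pair terms that involve an atom of $X\setminus G$ contribute at most $C_\beta Lm$.

By Lemma \ref{lem:trunc}, $\|\dg v\|\le\lambda_*:=(t+C\beta)\lambda$ on $U\cap\Z^d$. We fix $\beta$ so that $t+C\beta\le2$ if $g$ is doubling, and $t+C\beta<1$ otherwise. Then $g$ is finite near $\lambda_*$ and $g(\lambda_*)\le CL$. This proves (iii). At most $Cm$ cells contain an atom of $X\setminus G$, so
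\[
E(v,X)\le E(tu,G)+C_\beta Lm.
\]
By Lemma \ref{lem:pair}(iii),
\[
E(u,G)\le E(u,Y)+Cm^\alpha E_+(u,Y)^{1-\alpha}.
\]
Together with \eqref{eq:scale} and \eqref{eq:m}, this gives (i) and (ii) if $L$ is large and $\e$ is small.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{The $\Gamma$-convergence results}

We first treat $\phi\ne0$. Let $y$ and $K$ be as in Section \ref{sec:limit}. Constants $C_K$ may depend on $y$, on $K$ and on the function $f$ in the following lemma, but not on $\eta$ or $\e$.

\begin{lem}\label{lem:cover}
Let $f\in L^1(\R^d)$ vanish outside $y(K)$, let $\eta\in(0,\frac14)$, and let $\delta$ be any positive function on $y(K)$. There are finitely many $z_i\in y(K)$ and $r_i\in(0,1)$ with the following properties, where $x_{ij}$ are the preimages of $z_i$ in $K$ and
\[
M_{ij}=\nabla y(x_{ij}),\qquad y_{ij}(x)=z_i+M_{ij}(x-x_{ij}),\qquad P_{ij}=x_{ij}+M_{ij}^{-1}(r_iQ).
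\]
\begin{enumerate}[(i)]
\item The cubes $Q_i=z_i+(1+\eta)r_i\overline Q$ are pairwise disjoint. The sets $\overline{P_{ij}}$ are pairwise disjoint and lie in $\Omega$.
\item $\big|\sum_ir_i^df(z_i)-\int f\big|\le C_K\eta$ and $\big|\sum_{ij}|P_{ij}|-|K|\big|\le C_K\eta$.
\item $\sum_j\int_{P_{ij}}\big(r_i^{-1}|y-y_{ij}|+|\nabla y-M_{ij}|\big)\,dx<\delta(z_i)r_i^d$ for every $i$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that the diffeomorphisms $y_1,\dots,y_n$ have disjoint domains in $\Omega$. Almost every $z\in y(K)$ is a Lebesgue point of $f$ and of $\rho(\bM_K)$, and its preimages in $K$ are Lebesgue points of $\nabla y$ at which $y$ is differentiable in the $L^1$ sense. For such $z$ and all small $r$, property (iii) holds, and the means of $|f-f(z)|$ and $|\rho(\bM_K)-\rho(\bM_K(z))|$ over $z+(1+\eta)rQ$ are at most $\eta$. Moreover each of the closed parallelepipeds is mapped into this cube by the corresponding diffeomorphism.

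By Vitali's theorem, countably many disjoint cubes of this kind cover almost all of $y(K)$. A large finite subfamily satisfies (i) and (ii), since $\sum_j|P_{ij}|=r_i^d\rho(\bM_K(z_i))$.
\end{proof}

We will use twice that atoms $x$ whose rescaled positions $\e u(x)$ lie in different cubes $Q_i$ hardly interact. There are $O(\e^{-2d})$ such pairs, so for a fixed covering they contribute
\begin{equation}\label{eq:far}
O(\e^d\e^{-2d}\e^\sigma)=o(1)
\end{equation}
to $F_\e$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The liminf inequality.} Let $y_\e$ be the rescaling of $u_\e$, with $y_\e\to y$ in $L^1_{\rm loc}$ and $F_\e(y_\e)\to e<\infty$. By Lemma \ref{lem:apriori}, $y\in W^{1,1}$ and $\det\nabla y\ne0$ a.e. Fix $K$, $T>0$ and $\eta$, and let $f=\min\{\cW(\bM_K),T\}$. Choose $\delta(z)\le\eta^2$ so small that the lower limit in \eqref{eq:Wsheets}, for $\bM_K(z)$ and $\delta(z)$, exceeds $f(z)-\eta$. Apply Lemma \ref{lem:cover}.

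For fixed $i$ let $N=\lfloor r_i/\e\rfloor$ and $a_j=\lfloor x_{ij}/\e\rfloor$, and let $X_j^N$ be the sheets of $\bM_K(z_i)$. By (iii), the maps $u_\e(a_j+\cdot)-z_i/\e$ on $X_j^N$ are admissible in \eqref{eq:Wsheets} for small $\e$. The sets $X^i=\bigcup_j(a_j+X_j^N)$ are disjoint, and
\[
\liminf_{\e\to0}\e^dE(u_\e,X^i)\ge r_i^d(f(z_i)-\eta).
\]
Let $Z$ consist of the atoms that lie in no $X^i$ and of the atoms $x\in X^i$ with $\e u_\e(x)\notin Q_i$. By (ii), (iii) and Chebyshev's inequality, $\limsup\e^d\#Z\le|\Omega\setminus K|+C_K\eta$. A pair that is not contained in a single $X^i$ either involves an atom of $Z$ or is covered by \eqref{eq:far}. Lemma \ref{lem:pair}(iii) and $\Wc\ge0$ therefore give
\[
e\ge\int f-C_K\eta-C\big(|\Omega\setminus K|+C_K\eta\big)^\alpha(e+C_0|\Omega|)^{1-\alpha}.
\]
We let $\eta\to0$, then $T\to\infty$, and then use \eqref{eq:exhaust} to obtain $e\ge F(y)$.

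\emph{The limsup inequality.} Let $F(y)<\infty$. We claim that there are $u_\e$ and $Y_\e$ such that the rescalings of $u_\e$ converge to $y$ in $L^1$ and
\begin{equation}\label{eq:raw}
D_\e(u_\e,Y_\e)\to0,\qquad\limsup_{\e\to0}\e^dE(u_\e,Y_\e)\le F(y).
\end{equation}
Fix $K$ and $\eta$, and apply Lemma \ref{lem:cover} with $\delta=\eta^2$ and $f=\cW(\bM_K)$, which is integrable by \eqref{eq:sub}. By (iii), a cut-off in each $P_{ij}$ produces $\hat y$ with $\|\hat y-y\|_{W^{1,1}}\le C_K\eta$ and $\hat y=y_{ij}$ on $x_{ij}+M_{ij}^{-1}((1-\eta)r_iQ)$. Extend $\hat y$ to $W^{1,1}(\R^d;\R^d)$ and put $\hat u(x)=\e^{-1}\fint_{\e(x+Q)}\hat y$. The rescalings of $\hat u$ converge to $\hat y$ in $L^1$, and their discrete gradients to $(\nabla\hat y\,\xi)_{\xi\in S}$.

Next we build a tile for each $i$, writing $M_j=M_{ij}$. By \eqref{eq:Wsheets} there are arbitrarily large $N$ and configurations $(u_j)$ on $X^N$ with energy at most $N^d(f(z_i)+\eta)$ and
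\[
\sum_j\sum_{x\in X_j^N}|u_j(x)-M_jx|<\eta^2N^{d+1}.
\]
We fix such an $N$, large in terms of $K$ and $\eta$ and independent of $\e$. Let $\psi\in C_c^\infty((1-\eta)Q;[0,1])$ equal $1$ on $(1-2\eta)Q$, with $|\nabla\psi|\le C/\eta$. Put
\[
u_j'(x)=M_jx+\psi(M_jx/N)(u_j(x)-M_jx).
\]
The core of the tile consists of the atoms $x\in X_j^N$ with $M_jx\in(1-2\eta)NQ$ and $|u_j(x)-M_jx|\le\eta N/2$. It omits at most $C_K\eta N^d$ atoms and is mapped into $(1-\eta)NQ$. By Lemma \ref{lem:pair}(iii) its energy is at most
\[
N^d\big(f(z_i)+C_K\eta^\alpha(1+|f(z_i)|)\big).
\]

For each $l\in\Z^d$ with $\e N(l+Q)\subset(1-2\eta)r_iQ$ let $a_{jl}=\lfloor x_{ij}/\e+NM_j^{-1}l\rfloor$, and set
\begin{equation}\label{eq:paste}
u(a_{jl}+x)=z_i/\e+Nl+u_j'(x)\qquad\text{if }M_jx\in(1-\eta/2)NQ.
\end{equation}
For large $N$ and small $\e$ no cell meets two of these pasted sets. Elsewhere let $u=\hat u$. Let $Y$ be the union of all translated cores. Since $u-\hat u$ is bounded uniformly in $\e$, the rescalings of $u$ converge to $\hat y$.

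For fixed $i$, the deformed cores with indices $l\ne l'$ have distance at least $\eta N|l-l'|_\infty$. So the interaction of one core with the others is at most $C_KN^{2d}(\eta N)^{-\sigma}$, which is at most $\eta N^d$ for large $N$. With \eqref{eq:far} and (ii) we find
\[
\limsup_{\e\to0}\e^dE(u,Y)\le\int f+C_K\eta^\alpha,\qquad\limsup_{\e\to0}\e^d\#(X_\e\setminus Y)\le|\Omega\setminus K|+C_K\eta.
\]

It remains to estimate the gradients on $X_\e^\circ\setminus Y^\circ$. At most $C_K\eta\e^{-d}$ of these cells meet a pasted set. Near the boundary of such a set, the right hand side of \eqref{eq:paste} differs from $\hat u$ by at most $C_K$. So on these cells $\|\dg u\|$ is bounded by $C_K+\|\dg u_j\|$ plus a cut-off error, and the cut-off errors add up to at most $C_K\eta N^d$ per tile. The sum of $g(\|\dg u_j\|)$ over all cells of all tiles is at most $C_K\e^{-d}$. Since $g$ is superlinear, the contribution of these cells to the defect vanishes as $\e\to0$ and then $\eta\to0$. On the other cells $\dg u=\dg\hat u$. Their contribution is asymptotically at most
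\[
C_K\eta+C\sup\Big\{\int_A|\nabla y|\colon A\subset\Omega,\ |A|\le C|\Omega\setminus K|+C_K\eta\Big\}.
\]
We let $\e\to0$, then $\eta\to0$, and then let $K$ exhaust $\Omega$. By \eqref{eq:exhaust} a diagonal choice satisfies \eqref{eq:raw}.

Now take any sequence $\e\to0$ and apply Proposition \ref{prop:repair} with $\eta\to0$. Along a diagonal subsequence we obtain $v_\e$ whose rescalings $y_\e$ converge to $y$ in measure and satisfy $\limsup F_\e(y_\e)\le F(y)$. Only $O(\e^{1-d})$ unit cubes $x+[0,1]^d$ with $x\in\Z^d\setminus X_\e^\circ$ meet $\e^{-1}\Omega$, and we may arrange that $\e g(\lambda_*)\le1$. Hence $\e^d\sum g(\|\dg v_\e\|)$, summed over all unit cubes that meet $\e^{-1}\Omega$, is bounded.

Suppose $g(\tau)\ge c\tau^p-C$, which is always true for $p=1$. The rescaled multilinear interpolations of $v_\e$ then have gradients bounded in $L^p(\Omega)$, and they differ from $y_\e$ by $O(\e)$ in $L^p(\Omega)$. By the theorems of Poincar\'e and Rellich, $y_\e\to y$ in $L^p(\Omega;\R^d)$. Thus every sequence $\e\to0$ has a subsequence that admits a recovery sequence, which proves the limsup inequality.
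\end{proof}

\begin{proof}[Proof of the $\Gamma$-convergence in Theorem \ref{thm:bonded}]
The same proof applies with a single sheet and with the covering taken in the reference configuration. Let $K\subset\Omega$ be a compact set on which $\nabla y$ is bounded, and replace $\cW(\bM_K)$ by $\one_K\Wl(\nabla y)$. Then \eqref{eq:exhaust} holds by monotone convergence. Vitali's theorem gives points $x_i\in K$ and cubes $P_i=x_i+r_iQ$ with disjoint closures in $\Omega$ for which (ii) and (iii) of Lemma \ref{lem:cover} hold. Here $z_i=y(x_i)$ and $M_i=\nabla y(x_i)$, and $f$ and $\delta$ are evaluated at $x_i$.

We use \eqref{eq:Wcont} in place of \eqref{eq:Wsheets}. Accordingly $M_j$ is replaced by the identity wherever it describes a set, a point or a cut-off function in the reference configuration, and the shift $Nl$ of the values in \eqref{eq:paste} becomes $NM_il$. There are no pair terms, so the location of the deformed atoms plays no role. The other estimates are unchanged.
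\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
The statements on the topologies were obtained above. For sequences of bounded energy, Lemma \ref{lem:pair}(ii) bounds the gradients of the rescaled multilinear interpolations in $L^1_{\rm loc}(\Omega)$. Compactness follows from the theorems of Poincar\'e and Rellich on an exhaustion of $\Omega$ by connected Lipschitz domains.
\end{proof}

\subsection{The limiting densities}

Formula \eqref{eq:Wcont} says that $\Wl(M)$ is the lower $\Gamma$-limit of $F_{1/N}$ on $\Omega=Q$ at the map $x\mapsto Mx$.

\begin{proof}[Proof of the cell formula in Theorem \ref{thm:bonded}]
Let $g$ be finite near $\|M\|$. We repeat a competitor for $m_N(M)$ periodically and fill the rest of a larger cube with $Mx$. This shows that $\limsup_{N'}m_{N'}(M)$ and $\Wl(M)$ are both at most $m_N(M)+C_M/N$. Hence $m(M)=\lim_Nm_N(M)$ exists and $\Wl(M)\le m(M)$.

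For the converse we use the following observation. Suppose that $\|\dg v\|,\|\dg v'\|\le\lambda$ and $|v-v'|\le\gamma N$, where $g$ is finite near $\lambda$. Then a convex combination passes from $v$ to $v'$ across a layer of width $C_\lambda\gamma N$ along $\partial(NQ)$, at a cost of at most $C_\lambda(\gamma N^d+N^{d-1})$. Applied to $tMx$ and $Mx$, this gives
\begin{equation}\label{eq:mt}
m(M)\le m(tM)+C_M(1-t)\qquad\text{for }t\le1\text{ close to }1.
\end{equation}

Apply Proposition \ref{prop:repair} with $\Omega=Q$ and $Y_\e=X_\e$ to a sequence that realizes $\Wl(M)$. By (iii) and (ii) of that proposition, a subsequence of the rescalings of $v_\e$ converges uniformly to a Lipschitz map $v$ that equals $tMx$ outside a set of measure at most $\eta$. We may assume that the measures $\e^d\sum_{x\in X_\e^\circ}\Wc(\dg v_\e(x))\delta_{\e x}$ converge to a measure $\mu$, whose mass is at most $\Wl(M)+\eta$. So there is a point $x_0\in Q$ at which $v$ is differentiable with $\nabla v(x_0)=tM$ and
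\[
\lim_{r\to0}r^{-d}\mu(x_0+r\overline Q)\le\frac{\Wl(M)+\eta}{1-\eta}.
\]
On $x_0+rQ$ the map $v$ is within $o(r)$ of an affine map with gradient $tM$. We use the observation to give $v_\e$ these affine boundary values, and let $\e\to0$ and then $r\to0$. This yields $m(tM)\le(\Wl(M)+\eta)/(1-\eta)$. We conclude by \eqref{eq:mt} as $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:blowup}]
Theorem \ref{thm:main} on $Q$ gives $\Wl(M)=|\det M|\,\cW(M)$ if $\det M\ne0$, and $\Wl(M)=\infty$ otherwise. If $y$ is injective outside a null set and $\det\nabla y\ne0$ a.e., then $\bM_y(z)$ has at most one element for a.e.\ $z$, and the formula for $F(y)$ is a change of variables. If $\det\nabla y=0$ on a set of positive measure, both sides are infinite.

The lower bound is Lemma \ref{lem:apriori} for $y(x)=Mx$. For the upper bound let $\det M\ne0$. Apply Lemma \ref{lem:insert} with $G=\emptyset$, $Z=\Z^d\cap NQ$, $w(x)=Mx$ and $\ell=c\gamma\|M\|$. The resulting $v$ is admissible in \eqref{eq:Wcont} for large $N$, and $\|\dg v\|\le(1+\gamma)\|M\|$. Comparing volumes gives $\rho\le C_\gamma|\det M|^{-1}$. As $\int\rho\le CN^d$, it follows that $\int\rho^q\le C_\gamma|\det M|^{-s/d}N^d$.
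\end{proof}

\subsection{Energies without an upper bound}\label{sec:counter}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
(i) We first construct a flow with unit sources that is large only on a small set. Place a unit mass at each point of $\{1,\dots,2^n\}^d$. For $k=1,\dots,n$ and each dyadic block of side $2^k$, move the masses from the upper corners of its $2^d$ children to its own upper corner along coordinate paths. Step $k$ uses at most a fraction $C2^{-k(d-1)}\le C2^{-k}$ of the edges and sends at most $2^{dk}$ along each. Let $I_i(j)\in\Z$ be the total flow from $j$ to $j+e_i$. Then
\[
\sum_i\big(I_i(j)-I_i(j-e_i)\big)=1
\]
at every point of the box except its upper corner. Moreover $|I(j)|\le C_d2^{dk}$ outside a fraction $C2^{-k}$ of the points.

Since $g$ is finite, there are $0<\tau_1<\tau_2<\dots\to\infty$ with $\tau_k\le k$ and $\sum_k2^{-k}g(\tau_k)<\infty$. Let $\gamma\colon[0,\infty)\to\R^d$ be a continuous curve with $\gamma(0)=0$ that visits all of $\Z^d\cap B(0,C_d2^{dk})$ by time $\tau_k$, for every $k$. Take $S=\{-2,-1,0,1\}^d$ and $\|F\|=\max_\xi|F_\xi|$. Put
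\[
J(x)=\gamma\Big(\min_{i=1,2}|u(x+e_i)-u(x)|\Big),\qquad\Sigma(x)=\sum_{i=1}^d\big(J_i(x)-J_i(x-2e_i)\big),
\]
and, with a constant $A>0$,
\[
\Wc(\dg u(x))=g(\|\dg u(x)\|)+A|1-\Sigma(x)|.
\]
This is a finite, continuous and frame indifferent function of $\dg u(x)$. If $u$ vanishes near $\partial(NQ)$, the sum of $\Sigma$ over all cells telescopes to zero. Hence $\liminf_Nm_N(0)\ge A$.

Now choose $2^n$ comparable to $1/\e$, and translate the box so that it contains $(2\e)^{-1}\Omega$ with a margin. For $j$ in the box let $u(2j)=\tau(j)e_1$, where $\tau(j)$ is the first time at which $\gamma$ equals $I(j)$. Let $u=0$ elsewhere. Then $|u|\le n$, so the rescalings tend to $0$ uniformly. We have $J(2j)=I(j)$, and $J=0$ outside $2\Z^d$. So $\Sigma=1$ on $X_\e^\circ\cap2\Z^d$, and $\Sigma=0$ outside $2\Z^d$. By the choice of $\tau_k$ the mean of $g(\tau(j))$ is bounded. Therefore
\[
\Gamma\text{-}\limsup_{\e\to0}F_\e(0)\le C+(1-2^{-d})A|\Omega|,
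\]
with $C$ independent of $A$. For large $A$ this is less than $A|\Omega|$.

(ii) Suppose that a $\Gamma$-limit equals $\int_\Omega f(\nabla y)\,dx$ on smooth maps. Affine configurations and lower semicontinuity give $f(M)\le\|M\|^p$ whenever $\det M\ge0$. So the limit is finite at $y(x)=(-|x-x_0|^2,0,\dots,0)$, where $x_0\in\Omega$. Since $p>d$, the piecewise affine interpolations $\tilde y$ of a recovery sequence converge to $y$ uniformly on a ball $B\subset\Omega$ around $x_0$. For small $\e$ there is then a number $a$ with $\max_{\partial B}\tilde y^1<a<\max_B\tilde y^1$. As $(\tilde y^1-a)_+$ vanishes near $\partial B$ and the determinant is a null Lagrangian,
\[
0=\int_B\det\nabla\big((\tilde y^1-a)_+,\tilde y^2,\dots,\tilde y^d\big)\,dx=\int_{B\cap\{\tilde y^1>a\}}\det\nabla\tilde y\,dx>0,
\]
a contradiction.
\end{proof}

\end{document}
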